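\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\rr{{\mathbb{R}}}
\def\hh{{\mathbb{H}}}
\def\ee{{\mathbb{E}}}
\def\cala{{\mathcal{A}}}
\def\cald{{\mathcal{D}}}
\def\cale{{\mathcal{E}}}
\def\call{{\mathcal{L}}}
\def\calo{{\mathcal{O}}}
\def\vp{{\varepsilon}}
\def\osc{\operatorname{osc}}
\def\dv{\operatorname{div}}
\def\pf{\noindent{\bf Proof.} }
\def\eop{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{From interacting particle systems to~solutions of density dependent SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove propagation of chaos for the McKean-Vlasov SDE
$$dY=b(Y,u(t,Y))dt+\sqrt2\,\sigma(Y,u(t,Y))dW,\qquad \call_{Y(t)}=u(t,x)dx,$$
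on $\rr^d$, for a general diffusion matrix satisfying the nondegenerate parabolicity condition of Barbu and R\"ockner. No smallness, isotropy or gradient structure is assumed. The $N$ particles estimate their density by averaging a fixed number of capped kernel estimators with bandwidths $2\vp,4\vp,\dots,2^J\vp$. They converge, for every bounded initial density, whenever $\vp\to0$ and $N\vp^d\to\infty$. For smooth initial densities the error is $O(\vp+(N\vp^d)^{-1/2})$, and for algebraic scalings the cap can then be removed. The main tool is a Calder\'on-Zygmund estimate for approximate distributional solutions of nonlinear Fokker-Planck equations.\medskip\\
{\bf Keywords:} nonlinear Fokker-Planck equation, propagation of chaos, moderate interaction, anisotropic diffusion, sharp maximal function.\\
{\bf Mathematics Subject Classification (2020):} 60K35, 60H10, 35Q84, 35K59.
\end{abstract}

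\section{Introduction}\label{s1}

A distribution dependent SDE of Nemytskii type,
\begin{equation}\label{sde}
\begin{array}{l}
dY(t)=b\big(Y(t),u(t,Y(t))\big)dt+\sqrt2\,\sigma\big(Y(t),u(t,Y(t))\big)dW(t),\\[2mm]
\call_{Y(t)}=u(t,x)dx,\qquad u(0,\cdot)=u_0,
\end{array}
\end{equation}
is meant to describe a typical member of a large population whose individuals react to the density at their own position. With $a=\sigma\sigma^T$, the marginals solve the nonlinear Fokker-Planck equation (FPE)
\begin{equation}\label{fpe}
\partial_tu=D^2:(a(x,u)u)-\dv(b(x,u)u),\qquad u(0,\cdot)=u_0.
\end{equation}
Barbu and R\"ockner \cite{BR} solved \eqref{fpe} and deduced the existence of weak solutions to \eqref{sde}; see \cite{BRbook} for the theory which grew out of this. In the nondegenerate case, their structural assumption is
\begin{equation}\label{par}
a(x,r)+r\,\partial_ra(x,r)\ge\gamma I,\qquad\gamma>0.
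\end{equation}

The question behind such equations, since McKean \cite{McK}, is whether they are limits of particle systems. The natural candidate here is
\begin{equation}\label{ps}
dX^i=b\big(X^i,v(t,X^i)\big)dt+\sqrt2\,\sigma\big(X^i,v(t,X^i)\big)dW^i,\qquad 1\le i\le N,
\end{equation}
where $v$ is an estimator of the density of the particles at a scale $\vp$. Each particle interacts with about $N\vp^d$ others, so one hopes for convergence in the whole {\it moderate regime} $\vp\to0$, $N\vp^d\to\infty$.

When only the drift depends on the density, much is known, beginning with \cite{Oe}, \cite{MR}. Density dependent diffusion matrices were treated by Jourdain and M\'el\'eard \cite{JM}, for smooth initial densities subject to further restrictions, and for $\vp$ decreasing logarithmically in $N$. Later work is discussed in Remark \ref{r1}. The difficulty is that the statistical error in $v$ stands under two derivatives in \eqref{fpe}. The $L^1$-contraction used in \cite{BR} does not control such an error. For scalar $a$ there is also a contraction in $H^{-1}$, but it is not available for a general matrix.

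In this paper we prove convergence in the whole moderate regime, for every smooth matrix satisfying \eqref{par}, every bounded initial density and every time horizon (Theorem \ref{t1}). The estimator $v$ is an average of $J$ capped kernel estimators, where $J$ does not depend on $N$ or $\vp$. For smooth $u_0$ we obtain
$$\Big(\ee\sup_{t\le T}|X^i(t)-Y^i(t)|^2\Big)^{1/2}\le C\big(\vp+(N\vp^d)^{-1/2}\big),$$
where the $Y^i$ are independent solutions of \eqref{sde}. If $\vp=N^{-\beta/d}$, $0<\beta<1$, the same bound holds for the classical system, in which $v$ is the convolution of the empirical measure with a suitable fixed kernel rescaled by $\vp$ (Theorem \ref{t2}).

The proof has two ingredients. The first is Proposition \ref{p1}, which bounds the oscillation of a function {\it linearly} by the error with which it solves a nonlinear FPE in the sense of distributions. Its core is a rigidity property: oscillations cannot occur near the bottom of the range of a solution, and this allows us to raise the bottom step by step. The second is the averaging over bandwidths. Seen at a given scale, the finer estimators act as a local nonlinearity, the coarser ones are nearly constant, and those in between have weight $O(1/J)$. Hence Proposition \ref{p1} applies at every scale, and Gronwall's lemma in the scale variable closes the estimate.

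\medskip\noindent{\bf Notations.} We write $D^2:R=\sum_{i,j}\partial_i\partial_jR_{ij}$. The norm of $L^p(\rr^d)$ is $|\cdot|_p$, and $\|\cdot\|_p$ is the $L^p$-norm in space and time. For a kernel $k$ we set $k_r=r^{-d}k(\cdot/r)$. Further, $\hh_T=(-\infty,T]\times\rr^d$.

A {\it cube} of size $s$ is a set $Q=(t-s^2,t]\times(x+(-s/2,s/2]^d)$. We denote by $LQ$ the cube of size $Ls$ with the same $(t,x)$, and by $Q_s$ the cube of size $s$ with $(t,x)=0$. Dyadic subcubes are obtained by repeated division into $2^{d+2}$ cubes of half the size. The mean of $f$ on $Q$ is $f_Q$, and
$$\|f\|_{q,Q}=\big((|f|^q)_Q\big)^{1/q},\qquad \osc_q(f,Q)=\|f-f_Q\|_{q,Q}.$$
The maximal operator $\mathbb M_3f(z)=\sup_{Q\ni z}\|f\|_{3,Q}$ is of weak type $(3,3)$ and bounded on $L^p$ for $p>3$. A {\it smooth density} is a probability density in $C^3_b(\rr^d)$. By interpolation, it belongs to $W^{2,p}$ for $p\ge3$.

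\section{From particle systems to nonlinear FPEs: general scheme}\label{s2}

We fix $T>0$, take $\sigma=a^{1/2}$, and assume the following.
\begin{itemize}
\item[(H1)] $a_{ij}=a_{ji}$ and $b_i$ belong to $C^4_b(\rr^d\times[0,\infty))$.
\item[(H2)] Condition \eqref{par} holds. In particular, $a\ge\gamma I$.
\item[(H3)] $u_0$ is a bounded probability density.
\end{itemize}
Let $c=\sup|D^2_x:a-\dv_xb|$ and $\Lambda=1+e^{cT}|u_0|_\infty$. Fix a smooth, concave, nondecreasing function $\chi$, the {\it cap}, with $\chi(r)=r$ for $r\le\Lambda$ and $\chi$ constant on $[2\Lambda,\infty)$. Considering $r\le4\Lambda$ and $r>4\Lambda$ separately, we see that
\begin{equation}\label{cap}
r\,|\chi(r)-\chi(r')|\le C|r-r'|,\qquad r,r'\ge0.
\end{equation}
Set $A(x,r)=r\,a(x,\chi(r))$ and $B(x,r)=r\,b(x,\chi(r))$. Since $0\le r\chi'\le\chi$, we have $\partial_rA\ge\gamma I$. By \cite[Ch.~V, Theorem 8.1]{LSU}, for each smooth density $g$ the equation
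\begin{equation}\label{cfpe}
\partial_tU=D^2:A(x,U)-\dv B(x,U)
\end{equation}
has a classical solution $U(t)=S(t)g$ with $U(0)=g$ and with $U,\partial_tU,\nabla U,D^2U$ bounded on $[0,T]\times\rr^d$. By the maximum principle and the conservation of mass, $S(t)g$ is a probability density bounded by $e^{ct}|g|_\infty$, and $S(t)$ is an $L^1$-contraction. It therefore extends to all probability densities, with trajectories continuous in $L^1$. We put $u(t)=S(t)u_0$. Since $u\le\Lambda-1$, the function $u$ solves \eqref{fpe}.

Let $\phi\in C^\infty$ be a probability density supported in the unit ball, and let $K$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. Then
\begin{equation}\label{ker}
|\nabla K|+|D^2K|\le CK,\qquad K(x+y)\le CK(x)\ \mbox{ for }|y|\le\sqrt d.
\end{equation}
For $J\ge1$ we set $r_j=2^j\vp$, always with $r_J\le1$, and define
\begin{equation}\label{est}
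\mu_t=\frac1N\sum_{i=1}^N\delta_{X^i(t)},\quad m=\phi_\vp*\mu,\quad\rho_j=K_{r_j}*m,\quad v=\frac1J\sum_{j=1}^J\chi(\rho_j).
\end{equation}
Our particle system is \eqref{ps}, \eqref{est}, where the $W^i$ are independent Brownian motions and the $X^i(0)$ are i.i.d. with density $u_0$, independent of the $W^i$. Its coefficients are bounded and Lipschitz, so it has a unique strong solution.

Given a smooth density $g$, define for $t\ge0$
$$\xi(t)=e^{t\Delta}\phi_\vp*(\mu_0-g)-\frac{\sqrt2}N\sum_{i=1}^N\int_0^t(\nabla e^{(t-s)\Delta}\phi_\vp)(\cdot-X^i(s))\cdot\sigma^i(s)\,dW^i(s),$$
where $\sigma^i=\sigma(X^i,v(\cdot,X^i))$. By It\^o's formula, in the sense of distributions,
\begin{equation}\label{meq}
\partial_t(m-\xi)=D^2:(Z-\xi I)-\dv G,\qquad(m-\xi)(0)=\phi_\vp*g,
\end{equation}
with $Z=\phi_\vp*(a(\cdot,v)\mu)$ and $G=\phi_\vp*(b(\cdot,v)\mu)$.

\begin{lemma}\label{lnoise}
Let $p\ge2$ and $N\vp^d\ge1$. Then, with norms taken over $(0,T)\times\rr^d$,
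$$\ee\|\xi\|_p^p\le C|u_0-g|_p^p+C(N\vp^d)^{-p/2}\big(1+\ee\|m\|_p^p\big).$$
\end{lemma}

\pf Rosenthal's inequality gives $\ee|\phi_\vp*(\mu_0-u_0)|_p^p\le C(N\vp^d)^{-p/2}$, which takes care of the first term of $\xi$. Since $|\nabla\phi|^2\le C\phi$, Jensen's inequality yields
$$|\nabla e^{s\Delta}\phi_\vp|^2\le C(s+\vp^2)^{-1-d/2}e^{s\Delta}\phi_\vp$$
(differentiate $\phi_\vp$ if $s\le\vp^2$, and the heat kernel otherwise). By the Burkholder-Davis-Gundy inequality, the $p$-th moment of the stochastic integral at $(t,x)$ is at most
$$C\,\ee\Big(\frac1N\int_0^t(t-s+\vp^2)^{-1-d/2}\big(e^{(t-s)\Delta}m(s)\big)(x)\,ds\Big)^{p/2}.$$
By Young's inequality, its integral in $(t,x)$ is at most $C(N\vp^d)^{-p/2}\,\ee\iint m^{p/2}$. Finally, $m^{p/2}\le m+m^p$. \eop

\paragraph{\it Conclusion.} The noise enters \eqref{meq} only through $\xi$, whose random part is small in $L^p$. We need a deterministic estimate of $m-u$ which uses no other norm of $\xi$.

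\section{Approximate solutions to the nonlinear FPEs}\label{s3}

\subsection{The $x$-independent case}

Fix $\Gamma\ge1$, and call a symmetric matrix $M$ {\it elliptic} if $\Gamma^{-1}I\le M\le\Gamma I$. Let $\cala_\Gamma$ be the set of matrix valued $F\in C^1([0,\infty))$ such that $F'$ is elliptic, $\Gamma$-Lipschitz, and constant on $[\Gamma,\infty)$. For $0\le w\in L^3(Q)$, the {\it defect} $\cale(w,Q)$ is the infimum of $\|\,|h|+|R|\,\|_{3,Q}$ over all $F\in\cala_\Gamma$, $h$ and $R$ such that
\begin{equation}\label{app}
\partial_t(w+h)=D^2:(F(w)+R)\quad\mbox{in the interior of }Q.
\end{equation}
For $0\le w\in L^3_{\rm loc}(\hh_T)$ and $3<p<\infty$ we put
$$\calo(r)=\Big\|\sup_{Q\ni\,\cdot}\osc_3(w,Q)\Big\|_p,\qquad\cald(r)=\Big\|\sup_{Q\ni\,\cdot}\cale(w,Q)\Big\|_p,$$
where the suprema are over the cubes $Q\subset\hh_T$ of size at most $r$. Both quantities are nondecreasing in $r$. We recall the Fefferman-Stein inequality on a cube $P$,
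\begin{equation}\label{FS}
\|w-w_P\|_{L^p(P)}\le C\Big\|\sup_{\cdot\,\in Q\subset P}\osc_1(w,Q)\Big\|_{L^p(P)}.
\end{equation}
Let $\Pi_r$ denote averaging over the cubes of a partition of $\hh_T$ into cubes of size $r$. Summing \eqref{FS} over such a partition and its translates by $r/2$ in the coordinate directions, and using the maximal inequality, we get for every constant $k$
\begin{equation}\label{transl}
\sup_{|y|\le r}\|w(\cdot,\cdot+y)-w\|_p+\|w-\Pi_rw\|_p\le C\calo(r),\qquad\calo(r)\le C\|w-k\|_p.
\end{equation}

\begin{proposition}\label{p1}
There are $L\ge2$ and $C$, depending only on $d,\Gamma,p$, such that
\begin{equation}\label{CZ}
\calo(r)\le2^{-n}\calo(L^nr)+C\,\cald(L^nr),\qquad r>0,\ n\ge1.
\end{equation}
\end{proposition}

The proof needs three lemmas. The first two are linear.

\begin{lemma}\label{l1}
Let $M_0$ be a constant elliptic matrix, $1<q<\infty$, $L\ge2$, and let $\partial_t(f+h)=D^2:(M_0f+R)$ in $LQ$. Then $f$ differs from a solution of $\partial_t\tilde f=M_0:D^2\tilde f$ by a function whose norm $\|\cdot\|_{q,LQ}$ is at most $C\|\,|h|+|R|\,\|_{q,LQ}$, and
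$$\osc_q(f,Q)\le CL^{-1}\osc_1(f,LQ)+CL^{d+2}\|\,|h|+|R|\,\|_{q,LQ}.$$
\end{lemma}

\pf The operator $(\partial_t-M_0:D^2)^{-1}D^2$ is bounded on $L^q(\rr^{d+1})$. Apply it to $1_{LQ}(R-M_0h)$ and subtract the result from $f+h$. This gives $\tilde f$. By the interior derivative estimates, the oscillation of $\tilde f$ on $Q$ is at most $CL^{-1}\osc_1(\tilde f,LQ)$. \eop

\begin{lemma}\label{l2}
Let $M(t,x)$ be measurable and elliptic, and let $0\le f\in L^3_{\rm loc}$.
\begin{itemize}
\item[\rm(i)] If $\partial_t(f+h)=D^2:(Mf+R)$ in $2Q$, and $q=\frac{d+3}{d+2}$, then
$$\|f\|_{q,Q}\le C\big(f_{2Q}+\|\,|h|+|R|\,\|_{3,2Q}\big).$$
\item[\rm(ii)] If $\partial_tf=D^2:(Mf)$ in $\hh_0$ and $f_{Q_L}=O(L)$ as $L\to\infty$, then $f_{Q_L}\le CL^\kappa f_{Q_1}$ for all $L\ge1$.
\end{itemize}
Here $C$ and $\kappa$ depend only on $d$ and $\Gamma$.
\end{lemma}

\pf Write $\call=\partial_t+M:D^2$.

(i) We may take $Q=Q_1$. Let $\mathcal P(H)$ be the maximum of $M_0:H$ over the elliptic matrices $M_0$, and let $0\le\varphi\in L^{d+3}$ vanish outside $Q_1$. By \cite[Theorem 1.1]{DKL}, on a circular cylinder containing $Q_2$ the problem
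$$\partial_t\psi+\mathcal P(D^2\psi)+\varphi=0,\qquad\psi=0\mbox{ at $t=0$ and on the lateral boundary,}$$
has a solution with $\|\psi\|_{W^{1,2}_{d+3}}\le C\|\varphi\|_{d+3}$. By the parabolic Sobolev embedding, $|\psi|+|\nabla\psi|\le C\|\varphi\|_{d+3}$. Moreover, $\call\psi\le-\varphi$. Let $\zeta\ge0$ be smooth, equal to $1$ on $Q_1$, and zero near the bottom and the sides of $Q_2$. Since $\zeta\psi$ also vanishes at $t=0$, it is a limit of test functions in $W^{1,2}_{d+3}$. Testing the equation with it gives
$$\int f\varphi\le-\int f\zeta\,\call\psi\le C\big(f_{Q_2}+\|\,|h|+|R|\,\|_{q,Q_2}\big)\|\varphi\|_{d+3},$$
and (i) follows by duality.

(ii) Put $s=-t$, $\varrho=s+|x|^2$, $\nu=2d\Gamma^2+1$, and
$$\psi_1=s^{-\nu}e^{-\Gamma|x|^2/s},\qquad\psi_2=s\varrho^{-\nu-1}.$$
Direct computation gives $\call\psi_1\ge\psi_1/s$ and $-\call\psi_2\ge\varrho^{-\nu-1}(1-Cs/\varrho)$. Where $Cs/\varrho\ge1/2$, we have $\psi_1/s\ge c'\varrho^{-\nu-1}$. So, for small $\eta>0$, the function $\psi=\psi_1-\eta\psi_2$ satisfies $\call\psi\ge c''\varrho^{-\nu-1}$ with $c''>0$. Away from the origin, $\psi$ is smooth and vanishes at $t=0$, and it is parabolically homogeneous of degree $-2\nu$. Let $\zeta$ be smooth, zero near the origin and equal to $1$ on $\hh_0\setminus Q_1$. The growth assumption allows us to test with $\zeta\psi$. We obtain $\int_{\hh_0\setminus Q_1}f\varrho^{-\nu-1}\le C\int_{Q_1}f$, which implies (ii). \eop

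For $F\in\cala_\Gamma$, the function $\tilde F(r)=F(r)-F'(\Gamma)r$ is Lipschitz and constant on $[\Gamma,\infty)$, so its oscillation is bounded in terms of $d$ and $\Gamma$. Lemma \ref{l1} with $M_0=F'(\Gamma)$ therefore gives, for some $L_0=L_0(d,\Gamma)$,
$$\osc_3(w,Q)\le\tfrac12\osc_3(w,L_0Q)+C(1+\cale(w,L_0Q)).$$
Hence there is $C_0=C_0(d,\Gamma)$ such that
\begin{equation}\label{bmo}
\osc_3(w,Q)\le2^{-n}\osc_3(w,L_0^nQ)+C_0\quad\mbox{if }\ \max_{1\le i\le n}\cale(w,L_0^iQ)\le1.
\end{equation}
The next lemma replaces $C_0$ by an arbitrarily small number.

\begin{lemma}\label{l3}
For all $\delta,H>0$ there are $L\ge1$ and $\eta>0$ such that $\osc_3(w,LQ)\le H$ and $\cale(w,LQ)\le\eta$ imply $\osc_3(w,Q)\le\delta$.
\end{lemma}

\pf We call a sequence $w_n\ge0$ on $\hh_0$ {\it admissible} if, for every cube $Q\subset\hh_0$,
$$\cale(w_n,Q)\to0,\qquad\limsup_n\osc_3(w_n,Q)\le C_0.$$
By \eqref{bmo}, a sufficient condition is that, for some $L_n\to\infty$,
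\begin{equation}\label{crit}
\sup_n\osc_3(w_n,Q_{L_n})<\infty,\qquad\sup_{1\le L\le L_n}\cale(w_n,Q_L)\to0.
\end{equation}
If the lemma fails, we take counterexamples with $Q=Q_1$, $L=n$, $\eta=n^{-d-2}$. They satisfy \eqref{crit}. So it suffices to show that every admissible sequence has a subsequence along which $\osc_3(w_n,Q_1)\to0$.

\medskip\noindent{\it Step 1. Two properties of admissible sequences.} Choosing $L_n\to\infty$ slowly, we may assume that $\osc_3(w_n,Q_{L_n})\le C_0+1$, and that \eqref{app} holds on $Q_{L_n}$ with $F_n,h_n,R_n$ such that $E_n=(|h_n|+|R_n|)1_{Q_{L_n}}$ satisfies $\|E_n\|_3<e_n\to0$. The set $\mathcal B_n=\{\mathbb M_3E_n>\sqrt{e_n}\}$ has measure tending to zero. Call a cube {\it good} (for the index $n$) if it is not contained in $\mathcal B_n$.

Let $P_n$ be good cubes contained in a fixed $Q_L$. For large $n$, their enlargements of size at most $L_n/2$ lie in $Q_{L_n}$ and have defect at most $\sqrt{e_n}$. By \eqref{crit},
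\begin{equation}\label{zoom}
\mbox{the sequence obtained by rescaling $P_n$ to $Q_1$ is admissible.}
\end{equation}

Next, $F_n(w_n)-F_n(0)=M_nw_n$ with $M_n$ elliptic. If the means $(w_n)_{Q_1}$ are bounded, then $w_n$ is bounded in $L^3_{\rm loc}$. Any weak limit $f$ solves $\partial_tf=D^2:(Mf)$ for some elliptic $M$, and $f_{Q_L}=O(\log L)$ because its mean oscillations are bounded. Lemma \ref{l2}(ii) gives
\begin{equation}\label{doub}
\limsup_n(w_n)_{Q_L}\le CL^\kappa\limsup_n(w_n)_{Q_1}.
\end{equation}

Let $\Omega(\lambda)$ be the supremum of $\limsup_n\osc_1(w_n,Q_1)$ over all admissible sequences with $\limsup_n(w_n)_{Q_1}\le\lambda$. The function $\Omega$ is nondecreasing. By scaling, any other cube may replace $Q_1$ in this definition.

\medskip\noindent{\it Step 2. We have $\Omega(\lambda)=o(\lambda)$ as $\lambda\to0$.} Otherwise $\Omega(\lambda_i)>c'\lambda_i$ for some $c'>0$ and $\lambda_i\to0$. By \eqref{doub}, we can pick from corresponding admissible sequences functions $w^i$ such that $f_i=w^i/\lambda_i$ satisfies
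$$\osc_1(f_i,Q_1)>c',\qquad(f_i)_{Q_L}\le CL^\kappa\ \ (L=1,\dots,i),$$
and $\partial_t(f_i+h_i)=D^2:(M_if_i+R_i)$ in $Q_i$, with $h_i,R_i\to0$ in $L^3_{\rm loc}$. Here $M_i$ is elliptic and $|M_i-F_i'(0)|\le C\lambda_if_i$. Along a subsequence, $M_i$ converges locally in measure to a constant $M_0$.

By Lemma \ref{l2}(i), $f_i$ is bounded in $L^q_{\rm loc}$ for some $q>1$. Hence $(M_i-M_0)f_i\to0$ in $L^{q_1}_{\rm loc}$ for $1<q_1<q$. By Lemma \ref{l1}, a subsequence of $f_i$ converges in $L^1_{\rm loc}(\hh_0)$ to a solution $f\ge0$ of $\partial_tf=M_0:D^2f$. It has polynomial growth, so it is a polynomial. Its leading parabolically homogeneous part is again a nonnegative solution. If its degree were positive, it would vanish at the origin, and so identically by the strong maximum principle. Thus $f$ is constant, which contradicts $\osc_1(f_i,Q_1)>c'$.

\medskip\noindent{\it Step 3. There is $\lambda_0>0$ with $\Omega(\lambda_0)=0$.} Fix $L\ge2$ such that $CL^{-1}\le1/16$ in Lemma \ref{l1} with $q=3/2$. Put $c_d=2^{d+2}$ and
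$$\theta=\tfrac12\min\{L^{-d-2},(2c_d)^{-5}\}.$$
By Step 2, $\Omega(y)\le\theta y/2$ on some interval $(0,\lambda_*]$.

Suppose that $\Omega>0$ on $(0,\infty)$. For small $\lambda_1>0$, choose $\lambda\in[\lambda_1,\lambda_*]$ at which $\Omega(y)-\theta y$ is within $\Omega(\lambda_1)$ of its supremum on this interval. Then $-\theta\lambda/2\ge\Omega(\lambda)-\theta\lambda\ge-\theta\lambda_1$, so $\lambda\le2\lambda_1$. With $\omega=\Omega(\lambda)\in(0,\lambda_1]$ we have
\begin{equation}\label{sel}
\Omega(y)\le2\omega+\theta(y-\lambda)^+,\qquad0\le y\le\lambda_*.
\end{equation}
Take an admissible sequence with $\limsup(w_n)_{Q_1}\le\lambda$, $\osc_1(w_n,Q_1)\ge\omega/2$ and $(w_n)_{Q_L}\to\ell$. By \eqref{doub}, $\ell\le\lambda_*/2$ if $\lambda_1$ is small. Since $\ell-\lambda\le L^{d+2}\Omega(\ell)$, \eqref{sel} gives $\theta(\ell-\lambda)^+\le2\omega$. Therefore
\begin{equation}\label{sel2}
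\Omega(\ell+y)\le4\omega+\theta y,\qquad0\le y\le\lambda_*/2.
\end{equation}

Let $f_n=w_n-(w_n)_{Q_L}$, let $f_n^*$ be its dyadic maximal function on $Q_L$, and set $\pi(y)=\limsup_n|\{f_n^*>y\}|/|Q_L|$. Let $4\omega/\theta\le y\le\lambda_*/(2c_d)$. For large $n$, the set $\{f_n^*>y\}$ is a disjoint union of maximal dyadic cubes $P\ne Q_L$, and $|f_n|_P\le c_dy$ on each of them. By \eqref{zoom} and \eqref{sel2}, uniformly over those $P$ which are good,
$$\osc_1(w_n,P)\le2\theta c_dy+o(1).$$
The dyadic weak type inequality gives
$$|P\cap\{f_n^*>2c_dy\}|\le(c_dy)^{-1}\osc_1(w_n,P)\,|P|.$$
The remaining cubes $P$ lie in $\mathcal B_n$. Hence $\pi(2c_dy)\le2\theta\pi(y)\le(2c_d)^{-5}\pi(y)$. It follows that $\pi(y)\le C(\omega/y)^5$ for $0<y\le1$, with $C$ independent of $\lambda_1$. Since $|f_n|\le f_n^*$, we get
\begin{align*}
&\limsup_n\big\|\,|f_n|^21_{\{|f_n|\le1\}}\big\|_{3/2,Q_L}\le C\omega^2,\\
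&\limsup_n\big\|f_n1_{\{|f_n|>1\}}\big\|_{3/2,Q_L}\le C_0\,\pi(1)^{1/3}\le C\omega^{5/3}.
\end{align*}
Now linearize $F_n$ at $(w_n)_{Q_L}$. The remainder is at most $C\min\{|f_n|,|f_n|^2\}$. Lemma \ref{l1} and \eqref{sel2} with $y=0$ give $\omega/2\le\omega/4+C\omega^{5/3}$. This is impossible for small $\lambda_1$.

\medskip\noindent{\it Step 4. Raising the lower bound.} Let $w_n$ be admissible with bounded means. Passing to a subsequence, assume that $w_n\to f$ weakly in $L^3_{\rm loc}$.

Suppose first that $k=f_Q<\lambda_0$ for some cube $Q$. By Step 3, $w_n$ converges in $L^1$ to a constant on every cube $P$ with $f_P<\lambda_0$. So the set of cubes with $f_P=k$ is open and closed in the connected space of all cubes in $\hh_0$. Hence $w_n\to k$ in $L^1_{\rm loc}(\hh_0)$.

Suppose now that $f_Q\ge\lambda_0$ for all cubes. Fix $L$. Up to a null set, $Q_L\cap\{w_n<\lambda_0/4\}$ is covered by the maximal dyadic subcubes $P$ of $Q_L$ with $(w_n)_P\le\lambda_0/2$. For large $n$, each has a parent $\hat P$, and $(w_n)_{\hat P}>\lambda_0/2$. If $P$ is good, so is $\hat P$. We claim that $\osc_1(w_n,\hat P)\to0$ uniformly over the good $P$. Otherwise, rescale the parents along a subsequence on which this fails and on which $P$ has a fixed position in $\hat P$. By \eqref{zoom} we are in the first case, a contradiction. Thus $|P\cap\{w_n<\lambda_0/4\}|=o(|P|)$, uniformly over the good $P$, and so $(\lambda_0/4-w_n)^+\to0$ in $L^3_{\rm loc}$.

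Since $\cala_\Gamma$ is stable under $F\mapsto F(\cdot+\lambda_0/4)$, the sequence $(w_n-\lambda_0/4)^+$ is admissible, and its weak limit is $f-\lambda_0/4$. After finitely many repetitions we reach the first case. So $w_n$ converges to a constant in $L^1_{\rm loc}$.

\medskip\noindent{\it Step 5.} Let $w_n$ be admissible and $k_n=(w_n)_{Q_1}$. Along a subsequence, either $w_n-k_n\to0$ locally in measure, by Step 4, or $k_n\to\infty$ and $w_n\to\infty$ locally in measure. In both cases $\tilde F_n(w_n)-\tilde F_n(k_n)\to0$ in $L^3_{\rm loc}$. Lemma \ref{l1} with $M_0=F_n'(\Gamma)$ gives $\limsup\osc_3(w_n,Q_1)\le CC_0/L$ for every $L$, which completes the proof. \eop

\noindent{\bf Proof of Proposition \ref{p1}.} We first show that for each $\tau>0$ there are $L'$ and $C$ with
\begin{equation}\label{ptw}
\osc_1(w,Q)\le\tau\sup_{1\le l\le L'}\osc_3(w,lQ)+C\sup_{1\le l\le L'}\cale(w,lQ).
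\end{equation}
Let $Q'=L_1Q$ with $L_1$ large, and $o=\osc_3(w,Q')$. We apply Lemma \ref{l1} with $q=2$ in two ways. With $M_0=F'(w_{Q'})$ the remainder is at most $C|w-w_{Q'}|^{3/2}$, and with $M_0=F'(\Gamma)$ it is bounded. Hence
$$\osc_1(w,Q)\le\frac\tau2\,o+C_1\big(\min\{1,o^{3/2}\}+\cale(w,Q')\big).$$
Put $\delta=(\tau/2C_1)^2$ and $H=2C_1/\tau$. If $o\le\delta$, then \eqref{ptw} follows. If $o>\delta$, then Lemma \ref{l3} gives $1\le\osc_3(w,L_2Q')/H+\cale(w,L_2Q')/\eta$ for suitable $L_2$ and $\eta$, and \eqref{ptw} follows again.

Partition $\hh_T$ into cubes of size $r$. All cubes in $\hh_T$ of size at most $r$ which meet a given one lie in a cube $P\subset\hh_T$ of size $3r$, and these $P$ have bounded overlap. The maximal inequality for $(w-w_P)1_P$, \eqref{FS} and \eqref{ptw} give
$$\calo(r)\le C(d,p)\,\tau\,\calo(3L'r)+C\,\cald(3L'r).$$
We choose $\tau$ with $C(d,p)\tau=1/2$, set $L=3L'$, and iterate. \eop

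\subsection{Stability in the $x$-dependent case}

\begin{proposition}\label{p2}
Let $3<p<\infty$ and $T'\le T$. On $[0,T']\times\rr^d$, let $U\ge0$ be bounded and uniformly continuous, and let $w,h,R,R'\in L^p$ satisfy $U+w\ge0$, $(w-h)(0)=0$ and
\begin{align*}
\partial_t(w-h)={}&D^2:\big(A(x,U+w)-A(x,U)+R\big)\\
&-\dv\big(B(x,U+w)-B(x,U)+R'\big).
\end{align*}
Then $\|w\|_p\le Ce^{C'T'}(\|h\|_p+\|R\|_p+\|R'\|_p)$. The constants do not depend on $T'$, and $C$ depends on $U$ only through an upper bound $k$ for $U$.
\end{proposition}

\pf Extend $w,h,R,R'$ by zero and $U$ by $U(0)$ to $t<0$. Extend $A(x,\cdot)$ linearly to negative arguments, so that $\partial_rA$ is Lipschitz. Write $e=\|h\|_p+\|R\|_p+\|R'\|_p$ and $W(t)=\|w\|_{L^p(\hh_t)}$.

On a cube of size $s\le1$ containing $z_0=(t_0,x_0)$, we have
$$A(x,U+w)-A(x,U)=A(x_0,U(z_0)+w)-A(x_0,U(z_0))+O(\omega(s)|w|),$$
where $\omega$ is nondecreasing, $\omega(s)\ge s$ and $\omega(0+)=0$. Moreover, by integration along the coordinate axes,
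\begin{equation}\label{low}
\dv G+f=D^2:R''\ \mbox{ on $Q$, with }\ \|R''\|_{3,Q}\le Cs\|\,|G|+|f|\,\|_{3,Q},
\end{equation}
for any $G,f\in L^3(Q)$. The map $r\mapsto A(x_0,U(z_0)-k+r)$ belongs to $\cala_\Gamma$ for some $\Gamma=\Gamma(k)$. So, for the function $w+k$ on $\hh_t$, we have $\cald(r)\le C\omega(r)W(t)+Ce$ for $r\le1$. By \eqref{transl} and \eqref{CZ},
$$\|w-K_r*w\|_{L^p(\hh_t)}\le C\big(2^{-n}+\omega(L^nr)\big)W(t)+Ce.$$
Fix $n$ and then $r$ such that the factor in front of $W(t)$ is at most $1/2$. Convolving the equation with $K_r$ gives $|K_r*(w-h)(t)|_p\le C_r(W(t)+e)$. Hence
$$W(t)^p\le Ce^p+C_r\int_0^t(W(s)^p+e^p)\,ds,$$
and Gronwall's lemma applies. \eop

A difference $w(0)\in L^p$ in the initial data is covered by taking $h=e^{t\Delta}w(0)$ and $R=-hI$. We use this to identify limits when $u_0$ is not smooth.

\begin{lemma}\label{l4}
Let $d+2<p<\infty$. Let $0\le\bar m\in L^p((0,T)\times\rr^d)\cap L^\infty(0,T;L^1)$ be a distributional solution of \eqref{cfpe} with initial datum $u_0$. Then $\bar m=u$, and $u$ is uniformly continuous on $[t_0,T]\times\rr^d$ for each $t_0>0$.
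\end{lemma}

\pf The coefficients are bounded, so $\bar m(t)$ has mass one. On cubes of size $s\le1$ in $(0,T]\times\rr^d$, freezing $x$ and using \eqref{low} gives
$$\cale(\bar m,Q)\le Cs\|\bar m\|_{3,Q}\le Cs^{1-(d+2)/p}.$$
Let $o(r,t)$ be the supremum of $\osc_3(\bar m,Q)$ over the cubes of size at most $r$ in $(t,T]\times\rr^d$. It is finite for $t>0$, by \eqref{bmo}. By \eqref{ptw} and the John-Nirenberg inequality, there is $L$ such that, for small $r$,
$$o(r,t+L^2r^2)\le\tfrac12\,o(Lr,t)+Cr^{1-(d+2)/p}.$$
Iteration gives a power decay of $o(r,t_0)$ as $r\to0$, for each $t_0>0$. By Campanato's criterion, $\bar m$ is uniformly H\"older continuous, and hence bounded, on $[t_0,T]\times\rr^d$.

Apply Proposition \ref{p2} on $[t_0,T]$ with $U=\bar m$, and with $U+w$ the classical solutions starting from mollifications of $\bar m(t_0)$. In the limit we get $\bar m(t)=S(t-t_0)\bar m(t_0)$.

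Next apply it with $U=S(\cdot)g$, where $g$ is a mollification of $u_0$, and $U+w=\bar m$. This gives
$$\limsup_{t\to0}\frac1t\int_0^t|\bar m(s)-g|_p^p\,ds\le C|u_0-g|_p^p,$$
with $C$ independent of $g$. Hence $\bar m(t_n)\to u_0$ in $L^p$ for some $t_n\to0$, and in $L^1$ by Scheff\'e's lemma. Therefore $\bar m(t)=\lim S(t-t_n)\bar m(t_n)=u(t)$. \eop

\subsection{The mollified empirical density}

We return to \eqref{meq}, with $4\le p<\infty$. For $t<0$ we set $\mu_t=e^tg\,dx$ and $\xi=0$, and define $m,\rho_j,v,Z,G$ by the same formulas as before. Then, on $\hh_T$,
\begin{equation}\label{meq2}
\partial_t(m-\xi)=D^2:(Z-\xi I)-\dv G+f,
\end{equation}
where $f=1_{\{t<0\}}(m-D^2:Z+\dv G)$ satisfies $\|f\|_p\le C(g)$, uniformly in $\vp$. Below, $\calo$ and $\cald$ refer to $w=m$, and $\Theta=\|m\|_p+\|f\|_p$.

\begin{proposition}\label{p3}
There are $J_0,n,L$ such that, almost surely, for $J\ge J_0$, $l\ge n$ and $r_J\le r\le L^{-l}$,
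\begin{gather}
\|Z-A(\cdot,m)\|_p+\|G-B(\cdot,m)\|_p\le C(\calo(r_J)+\vp\Theta),\label{one}\\
\calo(r)\le C2^{-l}\calo(L^lr)+C_J\big(\|\xi\|_p+L^lr\,\Theta\big).\label{two}
\end{gather}
No constant depends on $g,N,\vp,l$ or $r$, and only $C_J$ depends on $J$.
\end{proposition}

\pf {\it Step 1. The fluxes.} For a function $\varphi$ put
$$I_j\varphi(t,x)=\int K_{r_j}(y)\,|\varphi(t,x-y)-\varphi(t,x)|\,dy.$$
By \eqref{ker}, $|K_{r_j}*\varphi-\varphi|+r_j|\nabla K_{r_j}*\varphi|+r_j^2|D^2K_{r_j}*\varphi|\le CI_j\varphi$. By \eqref{transl}, $\|I_jm\|_p\le C\calo(r_j)$. From \eqref{cap} and $m\le\rho_j+(m-\rho_j)^+$ we get, for any number $\rho\ge0$,
\begin{equation}\label{split}
m\,|\chi(\rho_j)-\chi(\rho)|\le C|\rho_j-\rho|+C(m-\rho_j)^+\,\frac{|\rho_j-\rho|}{\rho_j}.
\end{equation}
For $|y|\le\vp$, \eqref{ker} gives $|\rho_j(x+y)-\rho_j(x)|\le C2^{-j}\min\{\rho_j(x),I_jm(x)\}$. Since $\phi_\vp$ is supported in the ball of radius $\vp$, \eqref{split} implies
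$$|Z-m\,a(x,v)|\le C\vp m+\frac CJ\sum_j2^{-j}I_jm,$$
and so
\begin{equation}\label{comm}
\|Z-m\,a(\cdot,v)\|_p\le C\vp\Theta+\frac CJ\,\calo(r_J).
\end{equation}
By \eqref{cap}, $m|\chi(\rho_j)-\chi(m)|\le CI_jm$. The same arguments apply to $G$, and \eqref{one} follows. Consequently, $\|I_jZ\|_p\le C\calo(r_J)+Cr_J\Theta$.

\medskip\noindent{\it Step 2. The coarse estimators.} Let $Q$ be a cube of size $s\le r_j$. Put $\Xi_j=K_{r_j}*|\xi|$ and $q_j=\rho_j-K_{r_j}*\xi$. By \eqref{meq2},
$$s|\nabla q_j|+s^2|\partial_tq_j|\le C\frac s{r_j}(I_jm+I_jZ)+C\,\Xi_j+Cs\,K_{r_j}*(m+|f|).$$
By Poincar\'e's inequality, $\osc_3(\rho_j,Q)$ is bounded by $C$ times the norm $\|\cdot\|_{3,Q}$ of the right-hand side.

We also need a bound relative to $\rho_j$. Since $|Z|+|G|\le Cm$, we have
$$|\partial_tq_j|\le Cr_j^{-2}(|q_j|+\Xi_j),\qquad|\nabla\rho_j|\le Cr_j^{-1}\rho_j.$$
By \eqref{ker}, the values of $\Xi_j$ on a time slice of $Q$ are comparable. Gronwall's lemma thus yields, almost everywhere on $Q$,
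$$|\rho_j-(\rho_j)_Q|\le C\frac s{r_j}\,\rho_j+C\big(\Xi_j+(\Xi_j)_Q\big).$$
Finally, $m\le C_J\rho_j$, because $\phi_\vp\le C_JK_{r_j}*\phi_\vp$. Inserting these bounds into \eqref{split}, we obtain
\begin{multline}\label{coarse}
\big\|m\,\big(\chi(\rho_j)-\chi((\rho_j)_Q)\big)\big\|_{3,Q}\\
\le C\Big\|\frac s{r_j}(I_jm+I_jZ)+C_J\Xi_j+s\,K_{r_j}*(m+|f|)\Big\|_{3,Q}.
\end{multline}

\medskip\noindent{\it Step 3. The defect.} Let $0<r\le1$ be arbitrary, and let $Q$ be a cube of size at most $r$ with spatial centre $x_0$. Define
$$F(\rho)=\rho\,a\big(x_0,y+\vartheta\chi(\rho)\big),\quad y=\frac1J\sum_{r_j>r}\chi((\rho_j)_Q),\quad\vartheta=\frac{\#\{j:r_j\le r\}}J.$$
Since $0\le\vartheta\rho\chi'(\rho)\le y+\vartheta\chi(\rho)$, the matrix $F'(\rho)$ is a convex combination of $a$ and of the left-hand side of \eqref{par}, both evaluated at $(x_0,y+\vartheta\chi(\rho))$. Hence $F\in\cala_\Gamma$, with $\Gamma$ independent of $J$, $r$ and $Q$. On $Q$,
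$$|m\,a(x,v)-F(m)|\le Crm+\frac CJ\sum_{r_j\le r}I_jm+\frac CJ\sum_{r_j>r}m\,|\chi(\rho_j)-\chi((\rho_j)_Q)|.$$
Together with \eqref{meq2}, \eqref{low} and \eqref{coarse}, this bounds $\cale(m,Q)$ by $\|\Psi\|_{3,Q}$, for a function $\Psi$ which depends on $r$ but not on $Q$. We apply the maximal inequality to $\Psi$ and use Step 1 and $\sum_{r_j>r}r/r_j\le2$. The result is
\begin{equation}\label{def}
\cald(r)\le\frac CJ\sum_{r_j\le r}\calo(r_j)+\frac CJ\,\calo(r_J)+C_J\|\xi\|_p+C(r+r_J)\Theta.
\end{equation}

\medskip\noindent{\it Step 4. Gronwall's lemma in the scale.} Let $L$ be as in Proposition \ref{p1}, and let $e=\|\xi\|_p+L^lr\Theta$, with $r$ as in the statement. At most $Cn$ of the $r_j$ lie in $[r_i,L^nr_i]$. So \eqref{CZ} and \eqref{def} give, for $i\le J$ and $1\le n\le l$,
$$\calo(r_i)\le\frac{C_1}J\sum_{j<i}\calo(r_j)+2^{-n}\calo(L^nr_J)+\frac{C_1n}J\,\calo(r_J)+C_Je,$$
where $C_1$ depends on neither $n$ nor $J$. They also give
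$$\calo(L^nr_J)\le2^{n-l}\calo(L^lr)+C_1\calo(r_J)+C_Je.$$
By the discrete Gronwall lemma,
$$\calo(r_J)\le\exp(C_1)\Big(2^{-l}\calo(L^lr)+C_1\Big(2^{-n}+\frac nJ\Big)\calo(r_J)+C_Je\Big).$$
We choose $n$ and then $J_0$ so that $C_1\exp(C_1)(2^{-n}+n/J_0)\le1/2$. As $\calo(r_J)\le C\|m\|_p<\infty$, we get $\calo(r_J)\le C2^{-l}\calo(L^lr)+C_Je$. One more application of \eqref{CZ} and \eqref{def}, now at the scale $r$, proves \eqref{two}. \eop

\begin{corollary}\label{c1}
Let $J\ge J_0$ and $U=S(\cdot)g$. There are $C$ and $\vp_0>0$, which may depend on $g$ and $J$, such that for $\vp\le\vp_0$, almost surely,
$$\|m-U\|_p+\|Z-A(\cdot,U)\|_p+\|G-B(\cdot,U)\|_p\le C(\vp+\|\xi\|_p),$$
where the norms are taken over $(0,T)\times\rr^d$.
\end{corollary}

\pf Let $w=m-U$ on $[0,T]$. Apply Proposition \ref{p2} with
$$h=\xi+e^{t\Delta}(\phi_\vp*g-g),\quad R=Z-A(\cdot,m)-hI,\quad R'=G-B(\cdot,m).$$
By \eqref{one},
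$$\|w\|_p\le C\big(\calo(r_J)+\vp\Theta+\vp+\|\xi\|_p\big),\qquad\Theta\le C+\|w\|_p.$$
Extend $U$ by $e^tg$ to $t<0$. Since $U\ge0$ and $D^2U$, $\partial_tU$ are bounded, $\sqrt U$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$. So $\osc_3(U,Q)\le Cs\|\sqrt U\|_{3,Q}$ on cubes of size $s$, and $\sqrt U\in L^p(\hh_T)$. It follows that $\calo(r)\le C\|w\|_p+Cr$ for $r\ge\vp$. Now \eqref{two} gives
$$\calo(r_J)\le C2^{-l}\|w\|_p+C(l)\big(\|\xi\|_p+\vp+\vp\|w\|_p\big).$$
We take $l$ large and then $\vp_0$ small, and absorb the terms containing $\|w\|_p$. This bounds $\|w\|_p$ and $\calo(r_J)$, and \eqref{one} bounds the fluxes. \eop

\section{Propagation of chaos for the McKean-Vlasov SDE}\label{s4}

In this section, norms are taken over $(0,T)\times\rr^d$, and
$$\delta=\vp+(N\vp^d)^{-1/2}.$$
If $u_0$ is a smooth density, then $u$ is Lipschitz. In that case we let $Y^i$ be the strong solution of the SDE in \eqref{sde} driven by $W^i$ and started at $X^i(0)$. The $Y^i$ are independent, and by uniqueness for the linear FPE their marginal densities are $u(t)$.

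\begin{theorem}\label{t1}
Assume {\rm(H1)--(H3)} and let $4\le p<\infty$. There is $J_0$, depending only on $a,b,d,p$ and the cap $\chi$, such that the following holds for the system \eqref{ps}, \eqref{est} with any fixed $J\ge J_0$.
\begin{itemize}
\item[\rm(i)] Let $\vp=\vp_N\to0$ and $N\vp_N^d\to\infty$. Then $\ee\|m-u\|_1\to0$. Equation \eqref{sde} has exactly one solution law $P$ with marginal densities $u(t)$, and for each $k$ the law of $(X^1,\dots,X^k)$ converges weakly to $P^{\otimes k}$ on $C([0,T];\rr^d)^k$.
\item[\rm(ii)] If $u_0\in C^3_b$, there are $C$ and $\delta_0>0$ such that, for all $N$ and $\vp$ with $\delta\le\delta_0$,
$$\big(\ee\|m-u\|_p^p\big)^{1/p}+\Big(\ee\sup_{t\le T}|X^i(t)-Y^i(t)|^2\Big)^{1/2}\le C\delta.$$
\end{itemize}
\end{theorem}

\pf Choose $J_0$ such that Proposition \ref{p3} holds for the exponents $4$, $p$ and $d+4$. Let $q$ be one of these. For fixed $\vp$, the norm $\|m\|_q$ is bounded by a deterministic constant. So Corollary \ref{c1}, with any fixed $g$, and Lemma \ref{lnoise} give, by absorption,
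\begin{equation}\label{mom}
\ee\|m\|_q^q\le C\quad\mbox{for small }\delta.
\end{equation}

Put $w=m-u$. Since $\chi(u)=u$, we have $|v-u|\le\frac1J\sum_j(K_{r_j}*|w|+|K_{r_j}*u-u|)$. For $\varphi\ge0$,
$$\int\varphi\,d\mu_t\le\int m(t,x)\sup_{|y|\le\vp}\varphi(x+y)\,dx.$$
By exchangeability, \eqref{ker} and $\|m\|_2\le C(1+\|w\|_4)$, it follows that for $0\le t_0<T$
\begin{multline}\label{path}
\ee\int_{t_0}^T|v-u|^2(t,X^i(t))\,dt\\
\le C\,\ee\big(\|w\|_4^2+\|w\|_4^3\big)+C\max_j\sup_{t\ge t_0}|K_{r_j}*u(t)-u(t)|_\infty^2.
\end{multline}

We first prove (ii). Take $g=u_0$. Lemma \ref{lnoise}, \eqref{mom} and Corollary \ref{c1} give $\ee\|w\|_q^q\le C\delta^q$. Hence \eqref{path} with $t_0=0$ is at most $C\delta^2$. The coefficients of $X^i$ and $Y^i$ differ by at most $C|X^i-Y^i|+C|v-u|(t,X^i)$. Doob's inequality and Gronwall's lemma complete the proof of (ii).

For (i), we use Proposition \ref{p3} with the exponent $q=d+4$ and with $g$ a mollification of $u_0$. By \eqref{two}, \eqref{transl}, \eqref{mom} and Lemma \ref{lnoise},
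$$\limsup_{N\to\infty}\ee\,\calo(r)\le C2^{-l}+C_J|u_0-g|_q+C(g,J)L^lr.$$
Let $r\to0$, then $l\to\infty$ and $g\to u_0$. We take $T/r^2$ to be an integer, so that $\Pi_rm$ does not depend on $g$ for $t>0$. By \eqref{transl} and \eqref{one},
$$\lim_{r\to0}\limsup_{N\to\infty}\ee\|m-\Pi_rm\|_q=0,\qquad\ee\big(\|Z-A(\cdot,m)\|_q+\|G-B(\cdot,m)\|_q\big)\to0.$$
By the first relation and \eqref{mom}, the laws of $m$ are tight in $L^q_{\rm loc}([0,T]\times\rr^d)$. The martingale term in the weak form of the equation for $m$ is $O(N^{-1/2})$ in $L^2$. So, by the second relation, every limit law is carried by solutions as in Lemma \ref{l4}. Hence $m\to u$ in $L^q_{\rm loc}$ in probability. Since $m$ and $u$ have the same mass, $\ee\|w\|_1\to0$, and interpolation with \eqref{mom} gives $\ee\|w\|_4^4\to0$.

The laws of $(X^1,\dots,X^k)$ are tight, because the coefficients are bounded. By Lemma \ref{l4}, the right-hand side of \eqref{path} tends to zero for $t_0>0$. So every limit law solves, on $[t_0,T]$, the martingale problem for $k$ copies of the diffusion with coefficients $a(x,u(t,x))$, $b(x,u(t,x))$ and independent noises. These coefficients are bounded and continuous, and $a\ge\gamma I$, so this problem is well posed \cite[Theorem 7.2.1]{SV}.

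Since $\ee\|w\|_1\to0$ and the particles are exchangeable, the limit has marginal density $u(t)^{\otimes k}$ for almost every $t$, and by continuity for every $t$. Thus its restriction to $[t_0,T]$ is determined and is a product. Letting $t_0\to0$, we see that the limit is $P^{\otimes k}$, where $P$ solves \eqref{sde}. The same argument shows that $P$ is the only solution law with marginal densities $u(t)$. \eop

For algebraic scalings the cap can be dropped. Let $V=\frac1J\sum_{j=1}^JK_{2^j}*\phi$, and let $\hat X^i$ solve \eqref{ps}, with the same initial values and Brownian motions as $X^i$, for the classical estimator
$$v(t,x)=\frac1N\sum_{k=1}^NV_\vp(x-\hat X^k(t)).$$

\begin{theorem}\label{t2}
Assume {\rm(H1)--(H3)} and $u_0\in C^3_b$, and let $\vp=N^{-\beta/d}$ with $0<\beta<1$. For every sufficiently large $J$ there is $C$ such that
$$\Big(\ee\sup_{t\le T}|\hat X^i(t)-Y^i(t)|^2\Big)^{1/2}\le CN^{-\min\{\beta/d,\,(1-\beta)/2\}}.$$
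In particular, $\beta=d/(d+2)$ gives the rate $N^{-1/(d+2)}$.
\end{theorem}

\pf We may assume that $N$ is large. Choose $p\ge4$ such that $\vp^{-d-2}\delta^p\le C\delta^4$, and take $J\ge J_0$. Consider the capped system, with $g=u_0$ and $w=m-u$. The semimartingale $K_{r_j}*w(t,x)$ has drift bounded by
$$C\vp^{-2}K_{r_j}*\big(|Z-A(\cdot,u)|+|G-B(\cdot,u)|\big),$$
and its quadratic variation grows at a rate at most $CN^{-1}\vp^{-d-2}\rho_j$. Divide $[0,T]$ into intervals $\mathcal I$ of length comparable to $\vp^2$. By the Burkholder-Davis-Gundy inequality,
\begin{multline*}
\ee\sup_{\mathcal I}|K_{r_j}*w|_p^p\\
\le C\vp^{-2}\,\ee\int_{\mathcal I}\Big(|w|_p^p+|Z-A(\cdot,u)|_p^p+|G-B(\cdot,u)|_p^p+\delta^p|m|_{p/2}^{p/2}\Big)dt.
\end{multline*}
Summing over $\mathcal I$ and using Corollary \ref{c1}, Lemma \ref{lnoise} and \eqref{mom}, we obtain $\ee\sup_{t\le T}|K_{r_j}*w|_p^p\le C\vp^{-2}\delta^p$.

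If $\rho_j(t,x)\ge\Lambda$, then by \eqref{ker} and $u\le\Lambda-1$ we have $K_{r_j}*w(t)\ge1/2$ on a ball of radius $c'\vp$ around $x$. So the probability that some $\rho_j$ reaches $\Lambda$ on $[0,T]\times\rr^d$ is at most $C\vp^{-d-2}\delta^p\le C\delta^4$. Outside this event $\hat X^i=X^i$, by pathwise uniqueness. The fourth moment of $\sup_t|\hat X^i-X^i|$ is bounded, because the coefficients are. The Cauchy-Schwarz inequality and Theorem \ref{t1}(ii) give the result. \eop

\begin{remark}\label{r1}\rm\
\begin{itemize}
\item[(i)] The closest earlier result is that of \cite{JM}, described in the introduction. Scalar density dependent diffusivities for several species are treated in \cite{CDHJ}, for small data and logarithmic scaling, and density dependent noise of porous medium type in \cite{Wo}. For interactions through the drift, see \cite{Oe}, \cite{MR}, \cite{ORT}, \cite{HRZ}, \cite{CHH}, \cite{BM}. For the porous medium equation, the full moderate regime is studied in \cite{PME}. We know of no earlier result for general diffusion matrices beyond logarithmic scaling.
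\item[(ii)] Clipped density estimators are used in \cite{BM}, and estimates of the mollified empirical measure through a stochastic convolution in \cite{ORT}. Lemma \ref{l2} is a variant, allowing error terms, of the reverse H\"older and doubling inequalities for adjoint solutions in \cite{FS}, \cite{Es}. The distribution estimate in Step 3 of Lemma \ref{l3} is of the type introduced in \cite{GR}. The use of sharp functions and of compactness to obtain $L^p$-estimates follows \cite{Kr} and \cite{CP}. Estimates \eqref{one} and \eqref{two} play the role of the one-block and two-block estimates of \cite{GPV}, although no invariant measure is used here.
\end{itemize}
\end{remark}

\begin{remark}\label{r2}\rm
Already for independent particles, $N\vp^d\to\infty$ is necessary for $m\to u$ in $L^1$, and the term $(N\vp^d)^{-1/2}$ in the estimate of $m-u$ cannot be improved. We do not claim that the term $\vp$ is optimal.

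Our results have three limitations. First, $J_0$ comes from a compactness argument and is not explicit. Second, we do not treat the degenerate case $\gamma=0$ of \cite{BR}. Third, we do not cover an arbitrary kernel $V$. Some restriction on $V$ is to be expected. Indeed, linearizing $\partial_tu=D^2:(a(V_\vp*u)u)$ at a constant $k$ gives, at the frequency $\zeta$, the growth rate $-\big(a(k)+ka'(k)\hat V(\vp\zeta)\big)\zeta\cdot\zeta$. If $\hat V$ takes negative values, this can be positive and of order $\vp^{-2}$ in spite of \eqref{par}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} Barbu, V., R\"ockner, M., From nonlinear Fokker-Planck equations to solutions of distribution dependent SDE, {\it Ann. Probab.}, 48 (2020), 1902--1920.

\bibitem{BRbook} Barbu, V., R\"ockner, M., {\it Nonlinear Fokker-Planck Flows and their Probabilistic Counterparts}, Lecture Notes in Math. 2353, Springer, 2024.

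\bibitem{BM} Belomestny, D., Morozova, E., Density-dependent McKean-Vlasov diffusions: subgaussian occupancy bounds and polynomial propagation of chaos, arXiv:2607.19583.

\bibitem{CP} Caffarelli, L.A., Peral, I., On $W^{1,p}$ estimates for elliptic equations in divergence form, {\it Comm. Pure Appl. Math.}, 51 (1998), 1--21.

\bibitem{CDHJ} Chen, L., Daus, E.S., Holzinger, A., J\"ungel, A., Rigorous derivation of population cross-diffusion systems from moderately interacting particle systems, {\it J. Nonlinear Sci.}, 31 (2021), no. 94.

\bibitem{CHH} Chen, L., Holzinger, A., Huo, X., Quantitative convergence in relative entropy for a moderately interacting particle system on $\rr^d$, {\it Electron. J. Probab.}, 30 (2025), no. 76.

\bibitem{PME} Convergence of particle systems to the porous medium equation in the full moderate interaction regime, preprint, arXiv:2612.15945.

\bibitem{DKL} Dong, H., Krylov, N.V., Li, X., On fully nonlinear elliptic and parabolic equations in domains with VMO coefficients, {\it St. Petersburg Math. J.}, 24 (2013), 39--69; arXiv:1008.3374.

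\bibitem{Es} Escauriaza, L., Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form, {\it Comm. Partial Differential Equations}, 25 (2000), 821--845.

\bibitem{FS} Fabes, E.B., Stroock, D.W., The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, {\it Duke Math. J.}, 51 (1984), 997--1016.

\bibitem{GPV} Guo, M.Z., Papanicolaou, G.C., Varadhan, S.R.S., Nonlinear diffusion limit for a system with nearest neighbor interactions, {\it Comm. Math. Phys.}, 118 (1988), 31--59.

\bibitem{GR} Gurov, L.G., Reshetnyak, Yu.G., An analogue of the concept of functions with bounded mean oscillation, {\it Sibirsk. Mat. Zh.}, 17 (1976), 540--546.

\bibitem{HRZ} Hao, Z., R\"ockner, M., Zhang, X., Strong convergence of propagation of chaos for McKean-Vlasov SDEs with singular interactions, arXiv:2204.07952.

\bibitem{JM} Jourdain, B., M\'el\'eard, S., Propagation of chaos and fluctuations for a moderate model with smooth initial data, {\it Ann. Inst. H. Poincar\'e Probab. Statist.}, 34 (1998), 727--766.

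\bibitem{Kr} Krylov, N.V., {\it Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, Amer. Math. Soc., 2008.

\bibitem{LSU} Ladyzhenskaya, O.A., Solonnikov, V.A., Ural'tseva, N.N., {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{McK} McKean, Jr., H.P., A class of Markov processes associated with nonlinear parabolic equations, {\it Proc. Nat. Acad. Sci. U.S.A.}, 56 (1966), 1907--1911.

\bibitem{MR} M\'el\'eard, S., Roelly-Coppoletta, S., A propagation of chaos result for a system of particles with moderate interaction, {\it Stochastic Process. Appl.}, 26 (1987), 317--332.

\bibitem{Oe} Oelschl\"ager, K., A law of large numbers for moderately interacting diffusion processes, {\it Z. Wahrsch. Verw. Gebiete}, 69 (1985), 279--322.

\bibitem{ORT} Olivera, C., Richard, A., Toma\v{s}evi\'c, M., Quantitative particle approximation of nonlinear Fokker-Planck equations with singular kernel, arXiv:2011.00537.

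\bibitem{SV} Stroock, D.W., Varadhan, S.R.S., {\it Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Wo} Wodnicki, \L., Weak solutions to granular medium equations via stochastic particle approximations, arXiv:2611.05256.

\end{thebibliography}
\end{document}
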